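\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\sp{\mathfrak{sp}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\csp}{\mathfrak{csp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\bt}{{\boldsymbol{\tau}}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
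\newcommand{\Qu}{\mathbb{H}}
\newcommand{\Su}{\mathfrak{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Wa}{\mathrm{W}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Holonomy in contact sub-Riemannian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all holonomy algebras of the Schouten connection and of the adapted connection of contact sub-Riemannian manifolds of dimension at least five. A classification was known for vanishing torsion, and for pseudo-Hermitian manifolds of dimension at least seven. Non-zero torsion restricts the holonomy to a short list, and it produces exactly two horizontal holonomy algebras that do not occur without torsion, both in dimension nine. We realize every algebra of the list with non-zero torsion, except for $\sp(2)\oplus\sp(1)$, for which we know only torsion-free examples. We also treat five-dimensional pseudo-Hermitian manifolds, where one additional case appears.

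\medskip

{\bf Keywords}: holonomy; contact sub-Riemannian structures; Schouten connection; adapted connection; pseudo-Hermitian structures

\medskip

{\bf AMS Mathematics Subject Classification 2020:} 53C29; 53C17; 53D10; 32V05
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Berger's theorem \cite{Berger} lists the holonomy algebras of Riemannian manifolds. Falbel, Gorodski and Rumin \cite{FGR} began the study of holonomy for a contact sub-Riemannian manifold $(M,\theta,g)$, where $\theta$ is a contact form and $g$ is a metric on $\ker\theta$. Here there are two holonomy algebras: the horizontal holonomy algebra $\hol(\nabla)$ of the Schouten connection, and the holonomy algebra $\hol(\nabla^\bt)$ of the adapted connection. Their behaviour depends on the torsion $\bt=\frac12\Lie_\xi g$, where $\xi$ is the Reeb field.

For $\bt=0$ both algebras were classified by Galaev \cite{Gal}, under a completeness assumption that was removed by Galaev, Leistner and Leitner \cite{GLL}; see \cite{Kokin} for indefinite metrics. For $\bt\neq0$, the main theorem of \cite{GLL} gives the classification for pseudo-Hermitian manifolds of dimension $2m+1\geq7$. It states that $(\hol(\nabla),\hol(\nabla^\bt))$ is one of
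\begin{equation}\label{GLLlist}
\begin{gathered}
(\un(m),\un(m)),\qquad(\su(m),\un(m)),\qquad(\su(m),\su(m)),\\
(\so(m),\so(m)\oplus\un(1)),\qquad(\so(m),\so(m)).
\end{gathered}
\end{equation}
The same paper reduces the case $\nabla\d\theta=0$ to the pseudo-Hermitian one. It also shows that if $\bt$ is not Codazzi and $\hol(\nabla^\bt)$ is irreducible, then this algebra is a Riemannian holonomy algebra or $\sp(k)\oplus\un(1)$. The general problem was left open there. We solve it for all $m\geq2$, with no assumption on the structure. The paper is organized as follows.

In Section~\ref{secPre}, we fix the notation and derive curvature identities. In Section~\ref{secInv}, we determine the irreducible summands of the holonomy representation that can carry torsion. The main point is that a parallel form of degree less than $m$ is invariant under the Reeb flow. In Section~\ref{secExc}, we exclude two representations that have no such form.

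Section~\ref{secClass} contains the main result, Theorem~\ref{ThMain}. If $\bt\neq0$, then each of the two holonomy algebras is one of the following:
\begin{itemize}
\item[1.] $\kk\oplus\so(2m-k)$, where $0\leq k\leq m$ and $\kk\subseteq\so(k)$ is a Riemannian holonomy algebra;
\item[2.] $\un(m)$, $\su(m)$, $\so(m)\oplus\un(1)$ or $\so(m)$, acting on $\Co^m$;
\item[3.] $\un(m-1)$ or $\so(2)\oplus\un(m-1)$;
\item[4.] for $m=2$, any further one-dimensional subalgebra of $\so(4)$;
\item[5.] for $m=4$, $\spin(7)$ or $\sp(2)\oplus\sp(1)$;
\item[6.] for $m=4$ and the Schouten connection only, $\sp(1)\oplus\sp(1)\oplus\sp(1)$ or $\un(1)\oplus\sp(1)\oplus\sp(1)$, acting on $\Qu\oplus\Qu$.
\end{itemize}

In Section~\ref{secEx}, we construct examples with $\bt\neq0$ for all of these possibilities other than $\sp(2)\oplus\sp(1)$. We do not know whether this one algebra can occur with $\bt\neq0$. Since it occurs with $\bt=0$, the answer does not affect the list of all holonomy algebras. The examples also show that the relation between the two algebras found in \cite{Gal,GLL} fails in general: the codimension of $\hol(\nabla)$ in $\hol(\nabla^\bt)$ can be $m(m+1)/2$.

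In Section~\ref{secCons}, we deduce the complete lists for both connections. The two algebras in item~6 are the only horizontal holonomy algebras that do not occur with $\bt=0$. Finally, we show that for five-dimensional pseudo-Hermitian manifolds exactly one pair has to be added to \eqref{GLLlist}.

\section{Preliminaries on contact sub-Riemannian manifolds}\label{secPre}

\subsection{Connections and their holonomy}
Let $M$ be connected of dimension $2m+1\geq5$, with a contact form $\theta$ and a positive definite metric $g$ on $\D=\ker\theta$. Let $\pi:TM\to\D$ be the projection along $\xi$, and put $\omega=\d\theta|_\D$. The condition $\bt\neq0$ means that $\bt$ does not vanish identically. We identify endomorphisms with bilinear forms by $A(x,y)=g(Ax,y)$, and bivectors with skew endomorphisms by $(x\wedge y)z=g(x,z)y-g(y,z)x$. For a 2-form $A$ we put $A(x\wedge y)=A(x,y)$.

The {\em Schouten connection} $\nabla$ is the metric partial connection on $\D$, differentiating along $\D$, with $\nabla_XY-\nabla_YX=\pi[X,Y]$. An endomorphism field $N$ extends it to a connection $\nabla^N$ on $\D$ by $\nabla^N_\xi X=[\xi,X]+NX$. The extension is metric exactly when
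\[N=\bt+C\quad\text{with $C$ skew.}\]
The {\em adapted connection} $\nabla^\bt$ has $C=0$. The {\em Wagner connection} $\nabla^\Wa$ is the extension whose curvature vanishes on the bivector $\omega^{-1}$; it is metric. We use the following result of \cite{FGR,CGJK}, in the form given in \cite[Section 3.1]{GLL}.

\begin{theorem}\label{ThAS}
It holds that $\hol(\nabla)=\hol(\nabla^\Wa)$. This algebra is spanned by the translates, along horizontal curves, of the values of the curvature on bivectors $\alpha\in\Lambda^2\D$ with $\omega(\alpha)=0$. These values are the same for all extensions.
\end{theorem}

Holonomy algebras are considered up to conjugation in $\operatorname{O}(2m)$, and Riemannian holonomy algebras may be reducible or zero. We may assume that $M$ is simply connected. Then invariant subspaces and tensors in a fibre $V$ of $\D$ define parallel subbundles and tensor fields, which we denote by the same letters.

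Until the end of Section~\ref{secClass}, $\nabla^N$ is either $\nabla^\Wa$ or $\nabla^\bt$, and $\h\subseteq\so(V)$ is its holonomy algebra.

\subsection{Curvature identities}
For $x,y\in V$, let $R(x,y)\in\h$ and $P(x)\in\h$ be the values of the curvature of $\nabla^N$ on $(x,y)$ and on $(\xi,x)$. The $\D$-valued 1-form $\pi$ satisfies
\begin{equation}\label{structure}
\d^{\nabla^N}\pi=\theta\wedge N\pi.
\end{equation}
Differentiating once more, and writing $\Su$ for the cyclic sum, we get
\begin{gather}
\Su\,R(x,y)z=\Su\,\omega(x,y)Nz,\label{Bianchi}\\
(\nabla_xN+P(x))y=(\nabla_yN+P(y))x.\label{Codazzi}
\end{gather}
For $N=\bt$, pairing \eqref{Codazzi} with $z$ and summing cyclically gives $\Su\,g(P(x)y,z)=0$. Hence, for an invariant subspace $U$,
\begin{equation}\label{Pzero}
P(u)|_{U^\perp}=0\quad\text{for all }u\in U,\qquad\text{if }N=\bt.
\end{equation}

Put $S=\omega^{-1}\bt$, which is trace-free, and define
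\[E(x,y)=\omega x\wedge\bt y+\bt x\wedge\omega y=(\Lambda^2\omega)(x\wedge Sy+Sx\wedge y).\]
This tensor takes over the role of the tensor $R_\bt$ of \cite[Section 7]{GLL}. We write $N^*$ for the adjoint of $N$, and $N\cdot\phi=\sum\phi(\ldots,N\,\cdot\,,\ldots)$ for its action on forms. All tensors are extended complex multilinearly.

\begin{lem}\label{LemId}
\begin{enumerate}[(a)]
\item If $\alpha\in\Lambda^2V$ is orthogonal to $\h$, then $R(\alpha)=\omega(\alpha)C-C(\alpha)\omega-E(\alpha)$.
\item Let $w\in V^\Co$. If $\omega$ has rank at least $4$ on $(\h^\Co w)^\perp$, then $N^*w\in\h^\Co w$.
\item If $\phi$ is an $\h$-invariant $k$-form with $k<m$, then $N\cdot\phi=0$. In particular, $N$ preserves $\{x\mid\iota_x\phi=0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The tensor $g(E(x,y)z,w)$ changes sign when the two pairs of arguments are exchanged, and $\Su\,E(x,y)z=-2\,\Su\,\omega(x,y)\bt z$. By \eqref{Bianchi}, $R-\omega\otimes C+\frac12E$ is an algebraic curvature tensor. Its pair symmetry gives the formula, because the values of $R$ are orthogonal to $\alpha$.

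(b) For $x,y,z\perp\h^\Co w$, the left side of \eqref{Bianchi} is orthogonal to $w$. So $\omega\wedge g(N^*w,\cdot)$ vanishes on $(\h^\Co w)^\perp$. By the assumption on the rank, so does $g(N^*w,\cdot)$.

(c) Regard $\phi$ as a form on $M$ by means of $\pi$. Since it is parallel, \eqref{structure} gives $\d\phi=\theta\wedge N\cdot\phi$. Differentiating and restricting to $\D$, we get $\omega\wedge N\cdot\phi=0$. Multiplication by $\omega$ is injective on forms of degree less than $m$.
\end{proof}

\section{Invariant subspaces}\label{secInv}

Let $V=U\oplus W$ be an invariant orthogonal decomposition. We denote the diagonal blocks of an endomorphism $A$ by $A_U$ and $A_W$, and the restrictions of $\h$ by $\h_U$ and $\h_W$. Define $a,n:U\to W$ by
\[a_u=\pr_W\omega u,\qquad n_u=\pr_WNu.\]
For $u,u',u''\in U$ and $z\in W$, the $W$-component of \eqref{Bianchi} gives
\begin{gather}
\Su\,\omega(u,u')n_{u''}=0,\label{UUU}\\
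R(u,u')z=\omega(u,u')N_Wz+g(a_{u'},z)n_u-g(a_u,z)n_{u'},\label{UUW}\\
R(u,z)_W=\omega(u,z)C_W-a_u\wedge\bt_Wz-\tfrac12\big(n_u\wedge\omega_Wz+g(n_u,z)\omega_W\big).\label{UWW}
\end{gather}
For the last formula, note that \eqref{Bianchi} prescribes $R(u,z)z'-R(u,z')z$. The right side of \eqref{UWW} has the prescribed alternation, and a linear map $W\to\so(W)$ is determined by its alternation.

\subsection{Basic subspaces}
We call $U$ {\em basic at a point} if $N(U^\perp)\subseteq U^\perp$ and $\bt_U=0$ there, and {\em basic} if this holds at every point. Thus $W$ is basic if and only if $n=0$ and $\bt_W=0$. The condition says that $N^*$ preserves the subspace and is skew on it, so an orthogonal sum of basic subspaces is basic. The space $V$ is basic only if $\bt=0$.

\begin{lem}\label{LemBasic}
\begin{enumerate}[(a)]
\item If $\dim U<m$, then $U$ is basic.
\item If $U$ is basic at a point, then there is an algebraic curvature tensor $R^U$ on $U$ such that, at this point,
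\[R(x,y)_U=R^U(\pr_Ux,\pr_Uy)+\omega(x,y)N_U.\]
\item If $U\neq V$ is basic, then $\h_U$ is a Riemannian holonomy algebra.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Lemma~\ref{LemId}(c), applied to the volume form of $U$, gives $N(W)\subseteq W$. Since $\dim W>m$, there are $z,z'\in W$ with $\omega(z,z')=1$. By \eqref{Bianchi}, $N_U=R(z,z')_U$, which is skew.

(b) The $\so(U)$-valued 2-form $\tilde R(x,y)=R(x,y)_U-\omega(x,y)N_U$ satisfies $\Su\,\tilde R(x,y)\pr_Uz=0$. So $\tilde R(W,W)=0$. For $z\in W$, the expression $\tilde R(z,u)u'$ is symmetric in $u,u'\in U$, hence zero. The restriction of $\tilde R$ to $U$ is the required tensor.

(c) Let $N=\bt$. Then $N$ takes values in $W$, so \eqref{Codazzi} gives $P(x)\pr_Uy=P(y)\pr_Ux$, and therefore $P(x)_U=0$. By (b) and the Ambrose--Singer theorem, $\h_U$ is spanned by the values of the translates of $R^U$. For the Wagner connection, the same follows from Theorem~\ref{ThAS}, because every element of $\Lambda^2U$ can be moved into $\ker\omega$ by adding an element of $W\wedge V$. In both cases $\h_U$ is a Berger subalgebra of $\so(U)$, and these are the Riemannian holonomy algebras \cite{Berger,Besse,Bryant}.
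\end{proof}

\begin{lem}\label{LemThree}
Suppose that $\dim U\geq3$ and that $W$ is not basic at a point. Then, at this point, $\omega_U=0$, $n=\lambda a$ for some $\lambda\in\Real$, and
\begin{equation}\label{Ruu}
R(u,u')_W=-\lambda\,a_u\wedge a_{u'}.
\end{equation}
Moreover, one of the following holds:
\begin{enumerate}[(i)]
\item $R(u,z)_W$ has rank two for some $u\in U$, $z\in W$ with $\omega(u,z)=0$;
\item $\lambda\neq0$, $\bt_W=0$ and $\omega_W=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Pairing \eqref{UUW} with $z$ gives
\begin{equation}\label{zz}
\bt(z,z)\,\omega_U+n^*z\wedge a^*z=0\quad\text{for all }z\in W.
\end{equation}
If $n=0$, then $\bt_W\neq0$ and so $\omega_U=0$. Suppose that $n\neq0$ and $\omega_U\neq0$. By \eqref{UUU}, $\omega_U$ has rank two and $n$ vanishes on its kernel. Take $u\neq0$ in this kernel. Inserting $u$ into \eqref{zz} gives $g(a_u,z)\,n^*z=0$ for all $z$. So $a_u=0$ and $\omega u=0$, which is impossible.

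Thus $\omega_U=0$ and $a$ is injective. By \eqref{zz}, $n^*z$ and $a^*z$ are always linearly dependent, and $a^*$ has rank at least $3$. Hence $n=\lambda a$, and \eqref{Ruu} follows from \eqref{UUW}.

If $\omega(u,z)=0$, then \eqref{UWW} reads $R(u,z)_W=-a_u\wedge(\bt_W+\frac\lambda2\omega_W)z$. For fixed $z$, these vectors $a_u$ fill a space of dimension at least two. So either (i) holds or $\bt_W+\frac\lambda2\omega_W=0$. The latter implies (ii), since $W$ is not basic at the point.
\end{proof}

\subsection{Summands of real type}
We say that an irreducible orthogonal representation is of {\em real type} if it has no invariant complex structure. Then its complexification is irreducible, it has no non-zero invariant 2-form, and the image of the Lie algebra is semisimple.

The first prolongation $\g^{(1)}$ of $\g\subseteq\gl(d,\Co)$ is the space of linear maps $Q:\Co^d\to\g$ with $Q(x)y=Q(y)x$. We need the following part of the classification of Cartan and Kobayashi--Nagano \cite{KN}.

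\begin{theorem}\label{ThCartan}
Let $\g\subseteq\gl(d,\Co)$ be an irreducible subalgebra.
\begin{enumerate}[(a)]
\item If $\g$ contains an element of rank one, then $\g$ is $\gl(\Co^d)$, $\sll(\Co^d)$, $\csp(\Co^d)$ or $\sp(\Co^d)$.
\item If $\g^{(1)}\neq0$ and $\id\notin\g$, then $\g$ is $\sll(\Co^d)$ or $\sp(\Co^d)$.
\end{enumerate}
\end{theorem}

\begin{lem}\label{LemForm}
Let $W$ be irreducible of real type. If it carries an invariant $k$-form $\phi\neq0$ with $0<k<\min(m,\dim W)$, then $W$ is basic.
\end{lem}

\begin{proof}
The kernel of $\phi$ in $V$ is $U$. By Lemma~\ref{LemId}(c), $n=0$ and $N_W$ lies in the stabilizer $\g\subseteq\gl(W^\Co)$ of $\phi$. This algebra is irreducible and does not contain the identity, so it consists of trace-free endomorphisms. It is not $\sll(W^\Co)$, because $k<\dim W$. It is not $\sp(W^\Co)$, because it contains $\h_W$. Hence $\g^{(1)}=0$.

The map $Q(x)=\nabla_xN_W+P(x)_W$ takes values in $\g$, and $Q(x)\pr_Wy=Q(y)\pr_Wx$ by \eqref{Codazzi}. Therefore $Q=0$, and the symmetric part of this equation is $\nabla\bt_W=0$.

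We claim that $\bt_W$ commutes with $\h_W$. For the Wagner connection this follows from Theorem~\ref{ThAS}. For the adapted connection, the skew part of $Q=0$ is $P(x)_W=0$. So $\nabla^\bt_\xi$ maps the finite-dimensional space of $\nabla$-parallel sections of $\End W$ to itself. These sections span a $\nabla^\bt$-parallel subbundle, on which the connection form is $\theta$ times a constant matrix. The holonomy of this subbundle is abelian, so the semisimple algebra $\h_W$ acts trivially on it. This proves the claim.

By Schur's lemma, $\bt_W$ is a scalar. It is trace-free, so it vanishes.
\end{proof}

Almost every representation has such a form. We find it with Kostant's invariant four-form \cite{Kostant}; see \cite{MS,Nagy} for other uses of this form. We write $\so(3)_{\rm ir}\subset\so(5)$ and $\so(4)_{\rm ir}\subset\so(8)$ for the isotropy algebras of $\SU(3)/\SO(3)$ and $G_2/\SO(4)$.

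\begin{lem}\label{LemKostant}
Let $\kk\subsetneq\so(d)$ be irreducible of real type, with no non-zero invariant form of degree $0<k<d/2$. Then $\kk$ is $\so(3)_{\rm ir}$ or one of
\begin{equation}\label{four}
\spin(7),\ \ \sp(2)\oplus\sp(1),\ \ \so(4)_{\rm ir}\ \subset\so(8),\qquad\spin(9)\subset\so(16).
\end{equation}
\end{lem}

\begin{proof}
For $d\leq8$, the only other proper irreducible subalgebras of real type are $\so(3)\subset\g_2\subset\so(7)$ and $\su(3)\subset\so(8)$. These three preserve a 3-form.

Let $d\geq9$, and let $A_i$ be an orthonormal basis of a simple ideal $\s$ of $\kk$. The 4-form $\sum A_i\wedge A_i$ is $\kk$-invariant, so it vanishes. This means that the orthogonal projection $\Lambda^2\Real^d\to\s$ is an $\s$-invariant algebraic curvature tensor. Thus $\s$ is the isotropy algebra of a symmetric space. As $\s$ is simple and has no fixed vectors, this space is irreducible and not Hermitian. So $\s$ has trivial centralizer in $\so(d)$, and $\kk=\s$.

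The invariant forms now represent the real cohomology of the compact symmetric space. Apart from spheres and $F_4/\Spin(9)$, the spaces with simple isotropy algebra and $d\geq9$ are the following. Each has non-zero cohomology in the indicated degree $k<d/2$, see \cite{GHV,Takeuchi}:
\[
\begin{array}{c|ccccccc}
&\text{groups}&\frac{\SU(l)}{\SO(l)}&\frac{\SU(2l)}{\Sp(l)}&\frac{E_6}{F_4}&\frac{E_6}{\Sp(4)}&\frac{E_7}{\SU(8)}&\frac{E_8}{\Spin(16)}\\[1mm]\hline
d&\geq9&\geq14&\geq14&26&42&70&128\\
k&3&5&5&9&8&6&8
\end{array}
\]
This proves the lemma.
\end{proof}

\begin{prop}\label{PropReal}
Let $m\geq3$, and let $W$ be irreducible of real type and not basic. Then either $\h_W=\so(W)$, or $W=V$ and $\h$ is one of the algebras \eqref{four}.
\end{prop}

\begin{proof}
Each algebra in \eqref{four} preserves a form of degree $\frac12\dim W$, and this degree is less than $m$ if $W\neq V$. By Lemmas~\ref{LemForm} and~\ref{LemKostant}, it remains to exclude $\h_W=\so(3)_{\rm ir}$.

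Let $\mathcal O\subset W$ be the Veronese surface, i.e., the orbit of a zero weight vector. For $w\in\mathcal O$, the plane $\h w$ is the plane of weight one for the stabilizer of $w$. Its bivector is neither contained in nor orthogonal to $\so(3)_{\rm ir}$. So these bivectors span $\Lambda^2W=\so(3)\oplus\Real^7$.

If $m\geq4$, then $\omega$ has rank at least $4$ on $(\h w)^\perp$. If $m=3$, this holds whenever $\omega^{-1}$ is non-zero on $\h w$. That is the case on a dense subset of $\mathcal O$, since $\omega^{-1}$ cannot vanish on the five-dimensional space $W$. By Lemma~\ref{LemId}(b), $\exp(tN^*)$ preserves $\mathcal O$, and hence $W$. The linear maps of $W$ preserving $\mathcal O$ form a compact group containing $\SO(3)$, so they are orthogonal. Thus $W$ is basic, a contradiction.
\end{proof}

\subsection{Summands with a complex structure}

\begin{prop}\label{PropComplex}
Let $m\geq3$, and let $W$ be irreducible and not basic, with an invariant orthogonal complex structure $J$. Then one of the following holds:
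\begin{enumerate}[(a)]
\item $W=V$, and $\h$ is $\un(m)$, $\su(m)$ or $\so(m)\oplus\un(1)$;
\item $\dim U=2$ and $\h=\h_U\oplus\un(W)$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma~\ref{LemId}(c), applied to the K\"ahler form of $W$, shows that $n=0$, that $C_W$ commutes with $J$, and that $\bt_W$ anticommutes with $J$. We work at a point where $\bt_W\neq0$. Let $W^\Co=W'\oplus W''$ be the eigenspace decomposition of $J$, and regard $\g=\h_W^\Co$ as an irreducible subalgebra of $\gl(W')$. For $x\in W''$ put $\ell x=\omega(x,\cdot)|_{W'}$. The $W'$-component of \eqref{Bianchi} gives
\begin{equation}\label{R02}
R(x,y)|_{W'}=\bt_Wx\otimes\ell y-\bt_Wy\otimes\ell x\quad\text{for $x,y\in W''$ with $\omega(x,y)=0$.}
\end{equation}

Suppose that $U\neq0$. By \eqref{UUW}, $\omega_U=0$, so $a$ is injective. By \eqref{UWW}, $a_u\wedge\bt_Wz$ commutes with $J$ for all $u$ and $z$. So the image of $\bt_W$ is the complex line through $a_u$, for every $u\neq0$. Since $\dim U$ is even, it equals $2$, and $U$ is basic. Choose $u$ so that $a_u$ is an eigenvector of $\bt_W$. By \eqref{UWW} and Lemma~\ref{LemBasic}(b), $R(u,Ja_u)$ is a non-zero multiple of $a_u\wedge Ja_u$. On $W'$, this element has rank one and non-zero trace, so $\h_W=\un(W)$ by Theorem~\ref{ThCartan}(a). The element generates $\un(W)$ as an ideal, and (b) follows.

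Now let $W=V$, and let $K$ be the kernel of $\omega|_{W''}$. The map $\ell$ is injective on $K$. By \eqref{Bianchi}, $\Su\,\omega(x,y)\bt z=0$ on $W''$. Hence either $K=W''$, or $\dim K=m-2$ and $\bt K=0$.

If $K$ meets $\ker\bt$ non-trivially, then \eqref{R02} gives an element of rank one in $\g$. Otherwise $K=W''$, and $T=\bt\ell^{-1}:W'^*\to W'$ is invertible. Then $\g$ contains all
\[A_{\alpha\beta}=T\alpha\otimes\beta-T\beta\otimes\alpha,\qquad\alpha,\beta\in W'^*.\]
Put $t(\alpha,\beta)=\alpha(T\beta)-\beta(T\alpha)$. Modulo the span of these elements,
\[[A_{\alpha\beta},A_{\alpha\gamma}]\equiv-T\alpha\otimes\big(t(\beta,\gamma)\alpha+t(\gamma,\alpha)\beta+t(\alpha,\beta)\gamma\big).\]
If $t\neq0$, we again obtain an element of rank one, since $m\geq3$. If $t=0$, the $A_{\alpha\beta}$ span $\so(m,\Co)$, and the quotient $\sll(m,\Co)/\so(m,\Co)$ is irreducible. Since $\so(m)$ is reducible on $V$, we obtain (a) unless $m\geq4$ and $\g\subseteq\csp(W')$.

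In this last case, identify $W'$ with $W'^*$ by the symplectic form $\epsilon$. The skew part of \eqref{R02} gives
\[\bt x\wedge\ell y+\ell x\wedge\bt y\in\Co\epsilon\quad\text{for all }x\in W'',\ y\in K.\]
If $\bt K=0$, then $\bt x\wedge\ell K=0$, because $\epsilon$ is not decomposable. As $\dim K\geq2$, this forces $\bt=0$. If $K=W''$, then the derivation induced by $s=\ell^{-1}\bt\neq0$ on $\Lambda^2W''$ has rank at most one. This is impossible if $s$ is a scalar. Otherwise we choose $x$ that is not an eigenvector of $s$, and the derivation has rank at least $m-2$ on $x\wedge W''$. So this case does not occur.
\end{proof}

\section{Two exceptional representations}\label{secExc}

We now exclude two of the algebras \eqref{four}. As in the theory of torsion-free affine holonomy \cite{MerS}, it is useful to work on the cone of highest weight vectors.

Fix a point where $\bt\neq0$, so that $S$ is not a scalar. Let $w\in V^\Co$ be a vector that is not an eigenvector of $S$, and put
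\[L_w=\{v\in(\h^\Co w)^\perp\mid\omega(w,v)=C(w,v)=0\}.\]
By Lemma~\ref{LemId}(a),
\begin{equation}\label{rank4}
E(w,v)=\omega w\wedge\bt v+\bt w\wedge\omega v\in\h^\Co\quad\text{for all }v\in L_w.
\end{equation}
This element has rank at most four. It can vanish only for $v\in\langle w,Sw\rangle$, as one sees by wedging with $\omega w$. If its rank is four, its image is spanned by $\omega w$, $\bt w$, $\omega v$ and $\bt v$.

\subsection{The algebra $\spin(9)$}
Let $\gamma_1,\ldots,\gamma_9$ be anticommuting symmetric involutions of $V=\Real^{16}$. The products $\gamma_i\gamma_j$, $i\neq j$, span $\spin(9)$. Together with the $\gamma_i$ they span $\spin(9,1)\cong\Lambda^2\Real^{9,1}$, where $\Real^{9,1}=\Real^9\oplus\Real e_0$ and $\gamma_i$ corresponds to a multiple of $e_i\wedge e_0$. We use three standard facts about this representation, see \cite{Harvey,Demazure,CM}.
\begin{enumerate}
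\item As $\spin(9,1)$-modules, $\End V=\Real\oplus\Lambda^2\Real^{9,1}\oplus\Lambda^4\Real^{9,1}$ and $\Lambda^2V=\Lambda^3\Real^{9,1}$. The subspace $\spin(9)\subset\Lambda^2V$ is the negative definite part $e_0\wedge\Lambda^2\Real^9$. Its orthogonal complement is the positive definite part $\Lambda^3\Real^9$.
\item The cone $X\subset V^\Co$ of pure spinors is irreducible of dimension $11$. Its group of real linear automorphisms is $G=\Real_+\cdot\Spin_0(9,1)$.
\item A non-zero element of $\spin(9,\Co)$ of rank at most four has rank four, and its image is contained in $X$.
\end{enumerate}
To see (3), note that a non-zero semisimple element has rank at least $8$. The closure of a non-zero, non-minimal nilpotent orbit contains the orbit with partition $[3,1^6]$ or $[2^4,1]$, and these have rank $8$ and $6$ on spinors. An element of the minimal orbit acts on $V^\Co=\Lambda^*\Co^4$ as multiplication by $f_1\wedge f_2$. Its image consists of pure spinors, because all spinors of $\so(5,\Co)$ are pure.

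\begin{prop}\label{PropSpin9}
If $m=8$ and $\h\subseteq\spin(9)$, then $\bt=0$.
\end{prop}

\begin{proof}
Suppose that $\bt\neq0$ at a point. A generic $w\in X$ is not an eigenvector of $S$, and $\dim L_w\geq3$. By \eqref{rank4} and (3), $\langle\omega w,\bt w\rangle\subset X$. So $\omega\in G$, and $\id+tS\in G$ for small $t$. Taking the logarithm, we find that $S$ and $S^2$ lie in $\Real\oplus\Lambda^2\Real^{9,1}$. Hence $S$ is a bivector with $S\wedge S=0$. We write $S=p\wedge(q+ce_0)$ with orthogonal $p,q\in\Real^9$.

Suppose that $q\neq0$. There is a bivector $\beta\neq0$ of the orthogonal complement of $p$ and $q$ in $\Real^9$ such that $\alpha=q\wedge\beta$ satisfies $\omega(\alpha)=C(\alpha)=0$. By Lemma~\ref{LemId}(a), $E(\alpha)\in\spin(9)$. But $E(\alpha)$ is the image under $\omega\in G$ of a non-zero multiple of $p\wedge\beta$, so it has positive norm. This contradicts (1).

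We may therefore assume that $S$ is a multiple of $\gamma_9$. Since $\omega S$ is symmetric, $\omega$ anticommutes with $\gamma_9$, and the eigenspaces $V_\pm$ of $\gamma_9$ are Lagrangian. The positive definite element $-\omega^2\in G$ lies in the span of $\id$ and the $\gamma_i$. It commutes with $\gamma_9$ and $\omega$, so it is a scalar. Thus $\omega$ is a multiple of an element of $\Spin(9)$ that covers an involution in $\SO(9)$. After a change of basis,
\[\omega\gamma_i\omega^{-1}=\epsilon_i\gamma_i,\qquad\epsilon_i=\pm1,\qquad\epsilon_1\cdots\epsilon_8=-1.\]

For distinct $i,j\leq8$, write $\gamma_i\gamma_j=\gamma^+_{ij}+\gamma^-_{ij}$ with $\gamma^\pm_{ij}\in\so(V_\pm)$. The element $\alpha=\gamma^+_{ij}-\gamma^-_{ij}$ is orthogonal to $\spin(9)$, and $E(\alpha)$ is a fixed non-zero multiple of $\epsilon_i\epsilon_j\gamma_i\gamma_j$. We pair Lemma~\ref{LemId}(a) with $\gamma_i\gamma_j$. The terms containing $C$ vanish, since $\omega\perp\gamma^\pm_{ij}$. As the values of $R$ are orthogonal to $\alpha$, we obtain
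\begin{equation}\label{eps}
\langle R(\gamma^+_{ij}),\gamma^+_{ij}\rangle-\langle R(\gamma^-_{ij}),\gamma^-_{ij}\rangle=c'\epsilon_i\epsilon_j,\qquad c'\neq0.
\end{equation}
By \eqref{Bianchi}, the 4-tensor $R$ restricts to algebraic curvature tensors on $V_\pm$. For fixed $i$, the $\gamma^\pm_{ij}$ form an orthogonal basis of the space $\Lambda^2_7$ of a $\Spin(7)$-structure on $V_\pm$. The projection onto $\Lambda^2_7$ is the sum of $\frac14\id$ and a 4-form, and 4-forms are orthogonal to curvature tensors. So the sum over $j$ of the left side of \eqref{eps} does not depend on $i$.

Hence $\epsilon_i(\epsilon_1+\cdots+\epsilon_8)$ does not depend on $i$. This is false, because an odd number of the eight signs are negative.
\end{proof}

\subsection{The algebra $\so(4)_{\rm ir}$}

\begin{prop}\label{PropSo4}
If $m=4$ and $\h=\so(4)_{\rm ir}$, then $\bt=0$.
\end{prop}

\begin{proof}
We have $V^\Co=F\otimes\Co^2$, where $F=\odot^3\Co^2$ carries an invariant symplectic form $\epsilon$. The elements of $\h^\Co$ are $A\otimes1+1\otimes B$ with $A,B\in\sll(2,\Co)$. Taking $B$ triangular, we see that such an element has rank at least $6$ if $A\neq0$. So the elements of rank at most four are the $1\otimes B$ with $B$ nilpotent, and a linear space of such elements has dimension at most one.

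Suppose that $\bt\neq0$ at a point, and let $w=p^3\otimes q$ be a generic point of the cone $X$ of highest weight vectors. The space $T_w=\h^\Co w$ has dimension $3$, so $\dim L_w\geq3$. By \eqref{rank4}, $\dim L_w=3$, $E(w,L_w)\neq0$, and
\[\omega L_w\subset F\otimes q'\quad\text{for some }q'\in\Co^2.\]
In particular, neither $\omega$ nor $C$ lies in $\h$, since otherwise $\dim L_w\geq4$.

If $\omega$ had rank $4$ on $T_w^\perp$ for generic $w$, then $N^*$ would be tangent to $X$ by Lemma~\ref{LemId}(b). As $X$ is a cone over $\mathbb P^1\times\mathbb P^1$, this would give $N\in\h\oplus\Real\id$ and $C\in\h$. So the kernel $T_w^\perp\cap\omega^{-1}T_w$ of $\omega$ on $T_w^\perp$ has dimension $3$, which means that $\omega^{-1}\perp\Lambda^2T_w$. The space $\Lambda^2T_w$ contains highest weight vectors of both summands of
\[(\h^\Co)^\perp=\odot^6\Co^2\oplus(\odot^4\Co^2\otimes\odot^2\Co^2).\]
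Therefore $\omega^{-1}=A\otimes1+1\otimes B\in\h$.

Write $\omega w=f\otimes q'$. Then $p^3\otimes q=Af\otimes q'+f\otimes Bq'$. So $p^3$ is an eigenvector of $A$, or $q$ is an eigenvector of $B$. Since $w$ is generic, $A=0$ or $B=0$. The first case gives $\omega\in\h$, so $B=0$. Then $L_w=\{f\otimes q\mid\epsilon(p^3,f)=0\}$, and $E(w,L_w)$ is spanned by $\epsilon^{-1}\otimes q^2$. The identity $\omega w\wedge\omega v\wedge E(w,v)=0$ now says that $\epsilon(p^3,f)=0$ implies $\epsilon(A^{-1}p^3,A^{-1}f)=0$. So a generic $p^3$ is an eigenvector of $A^2$, and $A^2$ is a scalar on $F$. This is impossible, as $A$ has eigenvalues $\pm t,\pm3t$ with $t\neq0$.
\end{proof}

\section{Classification of holonomy in the presence of torsion}\label{secClass}

For $0<c\leq1$, let $\tf_c=\Real\operatorname{diag}(i,ic)\subset\un(2)$. The algebra $\tf_1$ is conjugate in $\operatorname{O}(4)$ to $\so(2)$ acting on $\Co^2$. Let $\q_9\cong\sp(1)\oplus\sp(1)\oplus\sp(1)$ be the algebra of endomorphisms
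\[(x,y)\longmapsto(ax-xc,\ by-yc),\qquad a,b,c\in\Im\Qu,\]
of $\Qu\oplus\Qu$, and let $\q_7\subset\q_9$ be the subalgebra given by $a\in\Real i$.

\begin{theorem}\label{ThMain}
Let $(M,\theta,g)$ be a contact sub-Riemannian manifold of dimension $2m+1\geq5$ with $\bt\neq0$. Let $\h$ be $\hol(\nabla)$ or $\hol(\nabla^\bt)$. Then one of the following holds:
\begin{itemize}
\item[1.] $\h=\kk\oplus\so(2m-k)$, where $0\leq k\leq m$ and $\kk\subseteq\so(k)$ is a Riemannian holonomy algebra;
\item[2.] $\h$ is $\un(m)$, $\su(m)$, $\so(m)\oplus\un(1)$ or $\so(m)$, acting on $\Co^m$;
\item[3.] $\h=\kk\oplus\un(m-1)$, where $\kk\subseteq\so(2)$;
\item[4.] $m=2$ and $\h=\tf_c$ with $0<c<1$;
\item[5.] $m=4$, and $\h$ is $\spin(7)$ or $\sp(2)\oplus\sp(1)$;
\item[6.] $m=4$, and $\h$ is $\q_7$ or $\q_9$.
\end{itemize}
The algebras in item 6 occur as $\hol(\nabla)$, but not as $\hol(\nabla^\bt)$. Every algebra in items 1--5 other than $\sp(2)\oplus\sp(1)$ occurs with $\bt\neq0$ for each of the two connections.
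\end{theorem}

The existence statements are proved in Section~\ref{secEx}. For the rest, we need two lemmas about dimension nine.

\begin{lem}\label{LemLag}
Let $m=4$ and $\dim U=\dim W=4$. Suppose that $\h\cap\so(U)$ and $\h\cap\so(W)$ contain no element of rank two. At every point where $\bt\neq0$, both $U$ and $W$ are Lagrangian, and the diagonal blocks of $N\omega^{-1}$ are scalars. If $U$ is basic at the point, then case (ii) of Lemma~\ref{LemThree} holds.
\end{lem}

\begin{proof}
If neither summand is basic at the point, we apply Lemma~\ref{LemThree} to both. If $U$ is basic, then $W$ is not. By Lemma~\ref{LemBasic}(b), case (i) would give an element of rank two in $\h\cap\so(W)$. So (ii) holds, and the blocks are $0$ and $\lambda$. The case where $W$ is basic is symmetric.
\end{proof}

\begin{lem}\label{LemAdapted}
If $\bt\neq0$, then $\hol(\nabla^\bt)$ is neither $\q_7$ nor $\q_9$.
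\end{lem}

\begin{proof}
Suppose otherwise, and let $U$ and $W$ be the two copies of $\Qu$. The right multiplications by $\Im\Qu$ form a parallel bundle. Choose a local standard frame $J_1,J_2,J_3$ of it with $\nabla^\bt_\xi J_j=0$. By \eqref{Pzero}, the values of $P$ commute with all $J_j$. So the curvature of this bundle vanishes on $\xi$. Up to a constant, its components are
\[F_j(x,y)=\langle R(x,y)_U,J_j\rangle=\langle R(x,y)_W,J_j\rangle.\]
The second Bianchi identity gives $\Lie_\xi F_j=0$.

We first work on the open set $M_0=\{\bt\neq0\}$. By Lemma~\ref{LemLag}, \eqref{UUW} and \eqref{UWW}, we have $R(u,y)_W=-\omega u\wedge\pr_W\bt y$ for $u\in U$ and $y\in V$. The same holds with $U$ and $W$ exchanged. Hence $F_j=-\bt J_j\omega$. Write $\bt=\Pi\omega=-\omega\Pi^*$. Since $F_j$ is skew, $J_j\Pi=\Pi^*J_j$ for all $j$. This implies that $\Pi$ is symmetric and $\Qu$-linear, and that it anticommutes with $\omega$. Being a trace-free Hermitian $2\times2$ matrix, it satisfies $\Pi^2=\kappa\id$ with $\kappa>0$. Moreover, $F_j=\omega\Pi J_j\omega$.

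A 2-form $B$ with $\Lie_\xi B=0$ satisfies $\nabla^\bt_\xi B=-(B\bt+\bt B)$. Applying this to $\omega$ and then to $F_j$, we get
\[\nabla^\bt_\xi\omega=0,\qquad(\nabla^\bt_\xi\Pi)J_j=\kappa[J_j,\omega].\]
In the second equation, the left side commutes with $J_j$ and the right side anticommutes with it. So both vanish, and $\omega$ and $\bt$ are $\Qu$-linear on $M_0$. Then $\bt$ is $\Qu$-linear on all of $M$.

A symmetric bilinear map that is $\Qu$-linear in one argument vanishes. By \eqref{Codazzi}, we get $\nabla\bt=0$, so $M_0=M$. Since $\d\theta$ is closed and $U$ is Lagrangian, $(\nabla_u\omega)u'$ is symmetric in $u,u'\in U$, and hence zero. The same holds for $W$. Thus $\omega$ is $\nabla^\bt$-parallel and gives an isomorphism of the $\h$-modules $U$ and $W$. These modules are not isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain}, apart from existence]
Since $\bt\neq0$, some irreducible summand $W$ of $V$ is not basic. By Lemma~\ref{LemBasic}(a), $\dim W\geq m$. In particular, $\h\neq0$. This settles the case $m=2$, because then items 1--4 contain all non-zero subalgebras of $\so(4)$.

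Let $m\geq3$. If $W$ has an invariant complex structure, Proposition~\ref{PropComplex} gives item 2 or 3. Otherwise, by Propositions~\ref{PropReal}, \ref{PropSpin9} and~\ref{PropSo4}, either item 5 holds or $\h_W=\so(W)$. Assume the latter, and let $U=W^\perp$.

If $U$ is not basic, then it is irreducible of dimension $m$, and $\h_U=\so(U)$ by Propositions~\ref{PropReal} and~\ref{PropComplex}. Together with Lemma~\ref{LemBasic}(c), this shows that $\h_U$ is always a Riemannian holonomy algebra. Write $\h=\mathfrak c\oplus\s$ as a sum of ideals, with $\mathfrak c=\h\cap\so(U)$ and $\s\cong\so(W)$. If $\s$ acts trivially on $U$, we obtain item 1. Suppose that it does not.

Let $\dim W\neq4$. Since $\dim U\leq\dim W$, either $U\cong W$, or $m=8$ and $U$ is a half-spin module. In both cases $\mathfrak c=0$. The first case is $\so(m)$ in item 2. In the second, $\h=\spin(8)\subset\spin(9)$, which contradicts Proposition~\ref{PropSpin9}.

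Let $\dim W=4$. Then $\dim U=m=4$. If $\s$ acts faithfully on $U$, we again obtain $\so(m)$. Otherwise it acts through one factor $\sp(1)$, and $U$ is $\Real^3\oplus\Real$ or $\Qu$. If $\mathfrak c\neq0$, then $U=\Qu$ and $\h$ is $\q_7$ or $\q_9$. By Lemma~\ref{LemAdapted}, this does not happen for the adapted connection.

It remains to exclude $\mathfrak c=0$. In that case $\h_U\cong\sp(1)$, so $U$ is basic. At a point where $\bt\neq0$, Lemma~\ref{LemLag} and \eqref{Ruu} give
\[R^U(u,u')-\lambda\,a_u\wedge a_{u'}\in\h,\qquad\lambda\neq0.\]
So the components $F_1,F_2,F_3$ of $R^U$ in an orthonormal basis of $\h_U$ are, up to a common non-zero factor, the pull-backs under $a$ of an orthonormal basis of $\Lambda^2_+W$. Hence $F_i\wedge F_j=\delta_{ij}\nu$ with $\nu\neq0$. If $U=\Real^3\oplus\Real$, then $F_i\in\Lambda^2\Real^3$ by pair symmetry, a contradiction. If $U=\Qu$, then $R^U$ is a trace-free symmetric endomorphism of $\Lambda^2_+U$ whose square is a non-zero scalar. There is no such endomorphism in dimension three.
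\end{proof}

\begin{rem}
The algebra $\sp(2)\oplus\sp(1)$ contains $\q_9$ and $\so(4)\oplus\un(1)$, both of which occur with $\bt\neq0$. So the pointwise method of Section~\ref{secExc} cannot exclude it.
\end{rem}

\section{Examples}\label{secEx}

We now prove the existence statements of Theorem~\ref{ThMain}. The examples are local. Let $e$ be an $\Real^{2m}$-valued 1-form with kernel $\Real\xi$, and put $g=|e|^2$. Suppose that
\[\d e+A\wedge e=\theta\wedge Ne,\]
where $A$ is a 1-form with values in a subalgebra $\mathfrak a\subseteq\so(2m)$. Then $A$ is the connection form of $\nabla^N$, and $N=\bt+C$ with $C$ skew. Hence $\hol(\nabla)\subseteq\mathfrak a$. The adapted connection has the form $A-\theta\otimes C$, and its horizontal curvature is $R-\omega\otimes C$. So if $\hol(\nabla)=\mathfrak a$, then $\hol(\nabla^\bt)$ contains $C$ at each point, and it lies in the algebra generated by $\mathfrak a$ and the values of $C$. Formulas \eqref{UWW} and \eqref{R02} use only \eqref{Bianchi}, so they apply to these extensions too.

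\subsection{Item 1}
Let $\theta=\d t+\beta$ with $\beta=\sum_{i=1}^mx_i\d y_i$, and let $1\leq k\leq m$. Take a metric $g_1$ in the variables $x_1,\ldots,x_k$ with holonomy algebra $\kk$. Denote the other $2m-k$ variables among the $x_i,y_i$ by $w_j$, and put
\[g=g_1+\sum(e^j)^2,\qquad e^j=\exp(t)\,\d w_j.\]
Let $\D=U\oplus W$ be the corresponding splitting. We have $\d e^j=\theta\wedge e^j-\beta\wedge e^j$. Since $\beta$ is a combination of the $e^j$, the last term is absorbed by an $\so(W)$-valued connection form. Thus $N=\bt=\pr_W$, and $\hol(\nabla^\bt)\subseteq\kk\oplus\so(W)$.

By \eqref{UWW}, $\hol(\nabla)$ contains $a_u\wedge z$ for all $z\perp a_u$, and these elements generate $\so(W)$. It projects onto $\kk$, because curves on which only $x_1,\ldots,x_k$ vary are horizontal. So both holonomy algebras equal $\kk\oplus\so(W)$.

For $k=0$, take any $g$ that is the pull-back of a round metric in the variables $x,y$ on one open set, and that has $\bt\neq0$ elsewhere. Then $\hol(\nabla)$ contains a hyperplane of $\so(2m)$, so it equals $\so(2m)$.

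\subsection{Item 3}
For $m=2$ this is part of item 1. For $m\geq3$, let $\zeta\in\Co^{m-2}$, $v=1+\frac12|\zeta|^2$ and $\beta=x_1\d y_1+x_2\d y_2$. Put
\[\theta=\d t+\beta+\Im\sum\bar\zeta_j\d\zeta_j,\qquad z=\frac{\d y_1+(t+iv)\d y_2}{\sqrt v},\qquad g=g_1+|z|^2+|\d\zeta|^2,\]
where $g_1$ is a metric in $x_1,x_2$ with holonomy algebra $\kk$. Then
\[\d z=\frac i{2v}\big((\d t+i\d v)\wedge\bar z-\d t\wedge z\big)=\frac i{2v}\theta\wedge\bar z+i\gamma\wedge z+\frac1{2v}\sum\bar\zeta_j\bar z\wedge\d\zeta_j\]
for a real 1-form $\gamma$. The last two terms are absorbed by the $\un(m-1)$-valued form with entries $A_{00}=-i\gamma$ and $A_{j0}=-\bar A_{0j}=\zeta_jz/2v$. So $N$ is symmetric and non-zero, and $\hol(\nabla^\bt)\subseteq\kk\oplus\un(m-1)$.

By \eqref{UWW}, $\hol(\nabla)$ contains the rotation of the $z$-line. By \eqref{R02}, its complexification contains the elementary matrices in the positions $(0,j)$, and by conjugation those in the positions $(j,0)$. So both holonomy algebras equal $\kk\oplus\un(m-1)$.

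\subsection{Item 4}\label{secTc}
Let $0<c\leq1$. On a small surface $\Sigma$ there are complex coframes $\alpha^1,\alpha^2$ and a real 1-form $b$ with $\d b\neq0$ such that
\[\d\alpha^1=ib\wedge\alpha^1,\qquad\d\alpha^2=icb\wedge\alpha^2,\qquad\alpha^1\wedge\bar\alpha^1+c\,\alpha^2\wedge\bar\alpha^2=0.\]
Indeed, take unitary coframes of metrics of curvature $1$ and $-c^2$. Identify the two surfaces so that the third equation holds, and then rotate $\alpha^2$ to obtain the second.

On $\Real\times\Sigma\times\Sigma$, mark the pull-backs from the two copies of $\Sigma$ by $\pm$, and put
\[\theta=2\d t+b_+-b_-,\qquad z^1=e^{it}\alpha^1_++e^{-it}\alpha^1_-,\qquad z^2=e^{ict}\alpha^2_+-e^{-ict}\alpha^2_-.\]
Near a point $(0,p,p)$, the form $z=(z^1,z^2)$ is a coframe of $\D$. Let $H=\operatorname{diag}(i,ic)$, and let $B$ be the endomorphism of $\D$ that equals $\pm1$ on the two copies of $T\Sigma$. Then
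\[\d z=\tfrac12(b_++b_-)\wedge Hz+\tfrac12\theta\wedge HBz.\]
Both eigenspaces of $B$ are isotropic for the 2-form $H$, so $HB$ is symmetric. Thus $\bt\neq0$ and $\hol(\nabla^\bt)\subseteq\tf_c$. As $\hol(\nabla)\neq0$, both holonomy algebras equal $\tf_c$.

\subsection{Item 2 for the adapted connection}\label{secSphere}
Let $Q\subset\mathbb S^m$ be open, with an orthonormal frame $\epsilon_\mu$, coframe $\tilde e$ and Levi-Civita form $\tilde A$. On $M=Q\times\Real^{m+1}$, with points $(q,y)$, put $\theta=\langle q,\d y\rangle$ and $\eta^\mu=\langle\epsilon_\mu,\d y\rangle$. Then
\begin{equation}\label{sphere}
\d\theta=\sum\tilde e^\mu\wedge\eta^\mu,\qquad\d\eta+\tilde A\wedge\eta=\theta\wedge\tilde e.
\end{equation}
Let $g_1=|e|^2$ be a second metric on $Q$, and put $g=g_1+|\eta|^2$. Curves in $Q\times\{y\}$ are horizontal. So $\hol(\nabla)$ is the holonomy algebra of the direct sum of the two Levi-Civita connections on $Q$.

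The endomorphism $N$ is non-zero and nilpotent, so $\bt\neq0$ everywhere. If $\tilde e=Ke$ with $K$ symmetric, then $C=\frac i2K$ in the complex coframe $z=e+i\eta$.

Now let $g_1$ be the metric of a hypersurface of $\Real^{m+1}$, identified with $Q$ by its Gauss map. In the frame $\epsilon_\mu$ the two Levi-Civita forms coincide, and $K$ is the shape operator. So $\hol(\nabla)=\so(m)$. For a sphere, a catenoid and a non-round ellipsoid, $\hol(\nabla^\bt)$ equals $\so(m)\oplus\un(1)$, $\su(m)$ and $\un(m)$, respectively.

The remaining case $\hol(\nabla^\bt)=\so(m)$ is realized for $m\geq3$ by a sub-symmetric structure on $\SO(1,m+1)/\SO(m)$, see \cite{FGR} and \cite[Theorem 10.1]{GLL}. For $m=2$ it is the case $c=1$ of Section~\ref{secTc}.

\subsection{Item 2 for the Schouten connection}
We have just obtained $\so(m)$. Next, let $\theta_0$ be the flat pseudo-Hermitian structure of the Heisenberg group, with CR coordinates $\zeta_j$, and let $\theta=\exp(f)\theta_0$. By \cite{Lee}, the torsion of $\theta$ is proportional to $f_{jk}-f_jf_k$. Moreover, $\theta$ is pseudo-Einstein if and only if $f$ is CR-pluriharmonic. Being pseudo-Einstein means that the complex trace of $R$ is a multiple of $\omega$, i.e., that $\hol(\nabla)\subseteq\su(m)$.

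For $f=\Re\zeta_1$ the torsion has complex rank one, so \eqref{R02} gives $\hol(\nabla)=\su(m)$. If we change $f$ on a small open set so that it is no longer pluriharmonic, we get $\hol(\nabla)=\un(m)$.

It remains to realize $\so(m)\oplus\un(1)$, and we may assume that $m\geq3$. By \eqref{GLLlist}, the example cannot be pseudo-Hermitian. We use the fact that the geodesics of a quadric are also those of a second metric \cite{Tab}.

On $\Real^{m+3}$, let $\langle By,y\rangle=2y_0y_{m+2}+\sum_{j=1}^{m+1}jy_j^2$. Let $M$ be a small neighbourhood of the point $(y,v)=(e_0,e_{m+1})$ in the unit tangent bundle of the quadric $\{\langle By,y\rangle=0\}\subset\mathbb S^{m+2}$. Put $h=\langle Bv,v\rangle$, $r=|By|^2$ and $\vartheta=\langle Bv,\d y\rangle$. The geodesic field $Z$ is given by $\dot y=v$, $\dot v=-y-\frac hrBy$. It satisfies
\[\vartheta(Z)=h,\qquad\iota_Z\d\vartheta=-\tfrac h2\,\d\log(hr).\]
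Hence $Z(hr)=0$, and $\theta=(hr)^{-1/2}\vartheta$ satisfies $\iota_Z\d\theta=0$.

Let $\nu=By/\sqrt r$, and let $D$ be the induced connection on the bundle $\mathcal E=\{y,v,\nu\}^\perp$ of rank $m$. Let $e^1,e^2$ be the $\mathcal E$-components of $\d y,\d v$. Put $z=e^1+ie^2$, $\phi=\langle v,\d y\rangle$ and $\kappa=\langle\nu,\d v\rangle=-\sqrt h\,\theta$. The kernel of $z$ is $\Real Z$, and
\[Dz+i\phi\wedge z=i\kappa\wedge\pr_{\mathcal E}\d\nu.\]
At the chosen point, $\pr_{\mathcal E}\d\nu=Ke^1$ with $K=\operatorname{diag}(1,\ldots,m)$. There we have $\d\kappa=\langle Ke^1\wedge e^2\rangle$ and $\d\phi=-\langle e^1\wedge e^2\rangle$ on $\ker\theta$.

So $\theta$ is a contact form, and $g=|z|^2$ has $\bt\neq0$ and $\hol(\nabla)\subseteq\so(m)\oplus\un(1)$. Since $\d\phi$ is not a multiple of $\omega$, the algebra $\hol(\nabla)$ is not contained in $\so(m)$. By the list in Theorem~\ref{ThMain}, it equals $\so(m)\oplus\un(1)$.

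\subsection{Item 6}\label{secQ}
We use the construction of Section~\ref{secSphere} with $m=4$. We need a metric $g_1$ whose Levi-Civita form has the same self-dual part as that of the round metric.

Let $\sigma_i$ be left-invariant forms on $\mathbb S^3$ with $\d\sigma_i=-\sigma_j\wedge\sigma_k$ for cyclic $(i,j,k)$. For the coframe $e=(\d s,b_1\sigma_1,b_2\sigma_2,b_3\sigma_3)$ with $b_i=b_i(s)$, the two $\sp(1)$-parts of the Levi-Civita form have the components $\alpha_i^\pm\sigma_i$, where
\[\alpha_i^\pm=\beta_i\pm b_i',\qquad\beta_i=\frac{b_j^2+b_k^2-b_i^2}{2b_jb_k}.\]
Their curvatures have the components $\d\alpha^\pm_i\wedge\sigma_i+(\alpha^\pm_j\alpha^\pm_k-\alpha^\pm_i)\sigma_j\wedge\sigma_k$. For the round coframe $\tilde e=(\d r,\frac12\sin r\,\sigma_i)$, the coefficients are $h$ and $1-h$, where $h=\frac12(1+\cos r)$.

Suppose that $r=r(s)$, with $r'\neq0$, and that $\alpha_i^+=h$ for all $i$. Then $\hol(\nabla)\subseteq\q_9=\sp(1)\oplus\so(4)$, where the first summand corresponds to $\alpha^-$. Moreover, $\hol(\nabla)$ projects onto the holonomy algebra $\so(4)$ of the sphere.

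First take $b_1=b_2=b$ and $b_3=hb$, where
\[b'=h/2,\qquad h'=(h-1)/b.\]
Then $\alpha_i^+=h$, $\alpha_1^-=\alpha_2^-=0$, and $\alpha_3^-=2-h-h^2$ is not constant. Hence $\hol(\nabla)=\q_7$.

Second, solve
\begin{equation}\label{ODE}
b_i'=h-\beta_i,\qquad r'=-\frac{\sin r}2\Big(\frac1{b_1}+\frac1{b_2}+\frac1{b_3}\Big)
\end{equation}
with initial values $r=\pi/2$ and $(b_1,b_2,b_3)=(1,1,\frac32)$. Initially $\alpha^-=(1,1,-\frac34)$. The coefficients of $\sigma_j\wedge\sigma_k$ in the curvature are then $\pm\frac74$ for the first factor of $\q_9$, and $-\frac14$ for the other two. So $\hol(\nabla)$ projects onto the first factor. This factor is not tied to one of the others by an isomorphism, because automorphisms of $\sp(1)$ preserve lengths. Hence $\hol(\nabla)=\q_9$.

\subsection{Holonomy $\spin(7)$}
We start with an observation.
\begin{itemize}
\item[$(*)$] An algebra from Theorem~\ref{ThMain} that lies in $\spin(7)$ and has no non-zero invariant 2-form is $\q_9$ or $\spin(7)$.
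\end{itemize}
Indeed, the algebras in item 1 contain elements of rank two, while $\spin(7)$ does not. Those in items 2 and 3, and $\q_7$, preserve a 2-form. Finally, $\sp(2)\oplus\sp(1)$ does not embed in $\so(7)$.

Consider the example \eqref{ODE}, with $z=e+i\eta$ and $\Omega=\sum e^\mu\wedge\eta^\mu$. For one choice of the sign, the stabilizer $\spin(7)$ of
\[\Phi_0=\Re(z^0\wedge z^1\wedge z^2\wedge z^3)\pm\tfrac12\Omega^2\]
contains $\q_9$. It also contains $\su(4)$. By \eqref{ODE}, the diagonal matrix $K$ is trace-free, so $C\in\su(4)$. Thus $\q_9\subseteq\hol(\nabla^\bt)\subseteq\spin(7)$. By $(*)$ and Lemma~\ref{LemAdapted}, $\hol(\nabla^\bt)=\spin(7)$.

For the Schouten connection, we deform this example by a horizontal version of Hitchin's evolution equation \cite{Hitchin}.

\begin{prop}
There is a nine-dimensional contact sub-Riemannian manifold with nowhere vanishing torsion and $\hol(\nabla)=\spin(7)$.
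\end{prop}

\begin{proof}
Let $\Gamma\cong\mathbb Z_2^2$ act by changing the signs of $\sigma_i$ and $\eta^i$ for two indices $i\in\{1,2,3\}$. It preserves the structure equations and $\Phi_0$. Let $\mathcal A$ be the algebra of $\Gamma$-invariant forms with constant coefficients in the seven forms $\sigma_i,\eta^\mu$. For a curve $\chi(r)$ in $\mathcal A$, we have
\[\d\chi=\d r\wedge\partial_r\chi+\delta\chi+\theta\wedge\Lie_\xi\chi,\]
where $\delta:\mathcal A\to\mathcal A$ is linear and depends on $r$.

Write $\Phi_0=f\d r\wedge\varphi_0+\psi_0$, where $f\d r=\d s$. Here $\varphi_0(r)\in\mathcal A$ is a $G_2$-form with dual 4-form
\[\psi_0=\pm\tfrac12\Big(\sum_{i=1}^3e^i\wedge\eta^i\Big)^2-\eta^0\wedge\Im(z^1\wedge z^2\wedge z^3).\]
Since $\nabla\Phi_0=0$, we have $\partial_r\psi_0=f\delta\varphi_0$ and $\delta\psi_0=0$. Each monomial in $\delta(\sigma_i\wedge\eta^i)$ contains all three indices $1,2,3$. So the first summand of $\psi_0$ is $\delta$-closed, and hence so is the second.

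Near $\psi_0$, a $G_2$-form $\varphi$ is a smooth, $\Gamma$-equivariant function of its dual form $\psi$. Solve the ordinary differential equation $\partial_r\psi=f\delta\varphi$ in $\mathcal A$. As the initial value at $r=\pi/2$, take $\psi_0$ with $\eta^0$ replaced by $(1+\varepsilon)\eta^0$, where $\varepsilon>0$ is small. This initial value is $\delta$-closed. The form $\Phi=f\d r\wedge\varphi+\psi$ is a $\Spin(7)$-structure on $\D$, with a metric $g_\varepsilon$, and
\begin{equation}\label{dPhi}
\d\Phi=\delta\psi+\theta\wedge\Lie_\xi\Phi.
\end{equation}

A $\Gamma$-invariant monomial of degree four in $\tilde e,\eta$ is either a product of two of the forms $\tilde e^\mu\wedge\eta^\mu$, or it contains each index $0,\ldots,3$ once. Since $\Lie_\xi\eta=\tilde e$ and $\Lie_\xi\tilde e=0$, equation \eqref{sphere} gives $\d\theta\wedge\Lie_\xi\Phi=0$. Differentiating \eqref{dPhi}, we get $\partial_r(\delta\psi)=0$. So $\delta\psi=0$, and $\d\Phi$ vanishes on $\D$. The alternation $\d\Phi|_\D$ determines $\nabla\Phi$, by the same linear algebra as in the Riemannian case \cite{Bryant}. Therefore $\nabla\Phi=0$ and $\hol(\nabla)\subseteq\spin(7)$.

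Let $Y_\mu$ be the vectors dual to $\eta^\mu$ in the coframe $(\tilde e,\eta)$, and let $N=\sum Y_\mu\otimes\tilde e^\mu$ as before. The coframe $(\tilde e,\eta)$ is $\nabla^N$-parallel along $\xi$, so $\nabla^N$ preserves $g_\varepsilon$. As $N$ is non-zero and nilpotent, the torsion vanishes nowhere.

For $\varepsilon=0$, the holonomy algebra $\q_9$ is spanned by finitely many translates of curvature values. These depend continuously on $\varepsilon$. So for small $\varepsilon$ there is still no invariant 2-form, and by $(*)$ it remains to exclude $\hol(\nabla)=\q_9$.

In that case, the two parallel subbundles are invariant under the translations in $y$, and hence $\nabla^N$-parallel. So $N$ has the same off-diagonal blocks as the endomorphism of the Wagner connection. By Lemma~\ref{LemLag}, the symmetric endomorphism
\[N\omega^{-1}=\sum Y_\mu\otimes g_\varepsilon(Y_\mu,\cdot)\]
has scalar diagonal blocks. The singular value decomposition of its off-diagonal block shows that its spectrum, counted with multiplicities, is symmetric about its mean. But at $r=\pi/2$ its eigenvalues are $0,0,0,0,1,1,1,(1+\varepsilon)^2$. This is a contradiction.
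\end{proof}

This completes the proof of Theorem~\ref{ThMain}.

\section{Consequences}\label{secCons}

\subsection{The complete lists}
We recall the torsion-free case from \cite{Gal} and \cite[Section 3.7]{GLL}. If $\bt=0$, then $\hol(\nabla^\bt)$ is a Riemannian holonomy algebra, and $\hol(\nabla)$ is equal to it or is an ideal of codimension one. The latter happens exactly when $\d\theta$ is a constant linear combination of the Ricci forms of the K\"ahler factors. The ideal is then the kernel of the corresponding combination of complex traces.

\begin{cor}
Let $m\geq2$, and let $\h\subseteq\so(2m)$ be a subalgebra.
\begin{itemize}
\item[1.] It is the holonomy algebra of the Schouten connection of a contact sub-Riemannian manifold if and only if it occurs as such with $\bt=0$, or $m=4$ and $\h$ is $\q_7$ or $\q_9$. The last two algebras do not occur with $\bt=0$.
\item[2.] It is the holonomy algebra of an adapted connection if and only if it is a Riemannian holonomy algebra, or $\so(m)$ acting on $\Co^m$, or $m=2$ and $\h=\tf_c$.
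\end{itemize}
In particular, the irreducible algebra $\sp(k)\oplus\un(1)\subset\so(4k)$ with $k\geq2$ occurs for neither connection.
\end{cor}

\begin{proof}
A Riemannian metric and a symplectic form $\d\beta$ on a ball $B$ define a torsion-free structure on $\Real\times B$, with $\theta=\d t+\beta$. For a generic $\d\beta$, both holonomy algebras equal that of the metric. So every Riemannian holonomy algebra occurs with $\bt=0$. Suitable combinations of the Ricci forms of the complex quadric and of $\mathbb S^2\times\mathbb S^2$ give $\hol(\nabla)=\so(m)$ and $\hol(\nabla)=\tf_c$. All other algebras in items 1--5 of Theorem~\ref{ThMain} are Riemannian holonomy algebras.

In $\q_7$ and $\q_9$, one simple ideal acts on both irreducible summands, so these are not Riemannian holonomy algebras. Each contains its own centralizer in $\so(8)$, so neither is an ideal of codimension one in a larger subalgebra. The corollary now follows from Theorem~\ref{ThMain}.
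\end{proof}

\subsection{Pseudo-Hermitian manifolds of dimension five}
The structure $(M,\theta,g)$ is pseudo-Hermitian when $J=\omega$ is a $\nabla$-parallel complex structure. Then $\nabla^\bt$ is the Tanaka--Webster connection, and $\bt$ anticommutes with $J$. The endomorphism $C$ of the Wagner connection is a constant multiple of the Ricci form, see \cite[Section 4]{GLL}.

\begin{theorem}
Let $M$ be a five-dimensional pseudo-Hermitian manifold with $\bt\neq0$. Then $(\hol(\nabla),\hol(\nabla^\bt))$ is one of the pairs \eqref{GLLlist} with $m=2$, or it is $(\so(2)\oplus\un(1),\un(2))$. The last pair occurs.
\end{theorem}

\begin{proof}
By \eqref{R02}, $\hol(\nabla)\cap\su(2)\neq0$. So $\hol(\nabla)$ is $\un(2)$, $\su(2)$, $\so(2)\oplus\un(1)$ or $\so(2)$. If $\hol(\nabla)\subseteq\su(2)$, then $\theta$ is pseudo-Einstein. In that case $C$ is a multiple of $J$, and $\hol(\nabla^\bt)\subseteq\hol(\nabla)\oplus\Real J$. It remains to exclude that both algebras equal $\so(2)\oplus\un(1)$.

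In that case, $\D=U\oplus W$ is a sum of $\nabla^\bt$-parallel complex lines. By \eqref{UUW}, $\bt$ exchanges them. For $u\in U$ and $z\in W$, equations \eqref{Codazzi} and \eqref{Pzero} give $(\nabla_u\bt)z=(\nabla_z\bt)u$. The left side lies in $U$ and the right side in $W$, so $\nabla\bt=0$. Then $\hol(\nabla)$ commutes with $\bt$ and cannot contain $J$, a contradiction.

For the example, put $p=u_1+u_2$ and consider, near $u_1=u_2=1$,
\[\theta=\frac{\d y_0+(u_1-u_2)\d y_1+u_1u_2\d y_2}{p},\qquad\eta_k=\frac{\partial\theta}{\partial u_k},\qquad g=\sum_{k=1}^2(\d u_k^2+\eta_k^2).\]
Then
\[\d\theta=\d u_1\wedge\eta_1+\d u_2\wedge\eta_2,\qquad\d\eta_k=-\frac2p\,\d u_k\wedge\eta_k-\frac2{p^2}\,\theta\wedge\d u_{3-k}.\]
So the Schouten connection preserves the two planes dual to $(\d u_k,\eta_k)$, and $\omega$ is a parallel complex structure. The skew part of the endomorphism $N$ in these equations is non-zero and exchanges the two planes. The endomorphism $C$ of the Wagner connection has the same off-diagonal blocks, and it lies in $\hol(\nabla^\bt)$. Hence $\hol(\nabla^\bt)\not\subseteq\hol(\nabla)+\Real J$, which rules out all pairs in \eqref{GLLlist}.
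\end{proof}

\end{document}
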